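\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{step}{Step}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dv}{\operatorname{div}}
\title{Nash and Sobolev inequalities with both best constants\\ on every compact manifold of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every compact manifold of dimension $n\geq 3$ carries metrics of arbitrary volume which satisfy the isoperimetric inequality of hyperbolic space up to half of that volume. We deduce that every such manifold has a metric for which the Nash inequality holds with its two best constants at once, constant functions being the only extremals. The same is true of the Sobolev and Gagliardo--Nirenberg inequalities with gradient exponent $1\leq p<n$.
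\end{abstract}

\section{Introduction}
A sharp Sobolev type inequality on a compact Riemannian manifold contains two constants. The first one is Euclidean. The second one depends on the metric and is seldom known. To compute it and to describe the extremal functions are the final questions of the $AB$ program \cite{dh}. We show that these questions have the simplest possible answer for suitable metrics on any manifold of dimension at least three.

In what follows, $M$ is a smooth compact connected $n$-manifold without boundary. Given a metric $g$, the $L^2$-Nash inequality reads
$$\Big(\int_M u^2dv_g\Big)^{1+\frac2n}\leq\Big(A\int_M|\nabla u|^2dv_g+B\int_Mu^2dv_g\Big)\Big(\int_M|u|\,dv_g\Big)^{\frac4n}.$$
Concentrating functions show that $A$ is at least the Euclidean constant $A_0(n)$ of Carlen and Loss \cite{cl}. Constant functions show that $B\geq Vol(M)^{-2/n}$. Humbert \cite{h1} proved that the inequality holds with $A=A_0(n)$ and some $B$. Let $B_0$ be the least such $B$. In \cite{h2} he proved that extremal functions exist when $B_0$ exceeds an explicit multiple of the maximum of the scalar curvature $S_g$. That theorem identifies neither $B_0$ nor the extremals. An explicit inequality is obtained in \cite{h1} for the circle.

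There is also a stronger inequality, the $L^1$-Nash inequality, in which $B\int u^2$ becomes $B(\int|u|)^2$. Druet, Hebey and Vaugon \cite{dhv} showed that, with $A=A_0(n)$, it fails for every $B$ as soon as $S_g$ is positive somewhere.

One may therefore ask which manifolds carry a metric for which the two obvious lower bounds on $A$ and $B$ are reached together. Our answer comes from an isoperimetric theorem. We write $|E|$ and $P(E)$ for the volume and the perimeter of a set, and $\HH^n$ for the hyperbolic space of curvature $-1$.

\begin{theorem}
Let $n\geq3$ and $V>0$. Every compact connected $n$-manifold $M$ has a smooth metric of volume $V$ with the following property: each $E\subset M$ with $|E|\leq V/2$ has perimeter at least that of the ball of volume $|E|$ in $\HH^n$.
\end{theorem}

This applies, for instance, to the $3$-sphere with $V$ as large as we please. It is false for surfaces: the expansion of small balls forces the curvature to be at most $-1$, hence $V\leq-2\pi\chi(M)$. By scaling, $\HH^n$ may be replaced by a space of any constant negative curvature. No larger lower bound is possible, since every smooth metric has its profile below that of one of these spaces.

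Let now $1\leq p<n$, $p^*=\frac{np}{n-p}$ and $1\leq q<r\leq p^*$. Define $\theta$ by $\frac1r=\frac\theta{p^*}+\frac{1-\theta}q$, and set
$$G(u)=\|u\|_r^{1/\theta}\,\|u\|_q^{1-1/\theta},\qquad \tau=\min(p,2).$$
Let $K$ be the best constant in the Gagliardo--Nirenberg inequality $G(u)\leq K\|\nabla u\|_p$ on $\R^n$. The case $r=p^*$ is the Sobolev inequality. The case $p=r=2$, $q=1$ is the Nash inequality, with $K^2=A_0(n)$.

\begin{theorem}
There is $V_0=V_0(n,p,q,r)$ such that, for any metric as in theorem 1 with $V\geq V_0$, and any $u\in H_1^p(M)$, $u\not\equiv0$,
\begin{equation}\label{main}
G(u)^\tau\leq K^\tau\|\nabla u\|_p^\tau+V^{\tau(\frac1{p^*}-1)}\|u\|_1^\tau .
\end{equation}
Equality holds if and only if $u$ is constant.
\end{theorem}

As above, neither constant in (\ref{main}) can be lowered, even if the other one is increased. By H\"older's inequality, the last term may be replaced by $V^{-\tau/n}\|u\|_p^\tau$. One metric serves for any finite set of exponents.

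Let us describe the proof of theorem 1. A large Cheeger constant takes care of large sets, and negative scalar curvature takes care of very small ones. The difficulty is to keep the sharp constant at all the scales in between.

We cut $M$ along a hypersurface $\Sigma$ of large volume which already satisfies the conclusion. It is an arithmetic surface if $n=3$, and a sphere given by induction if $n\geq4$. We insert a long cylinder over $\Sigma$ and multiply the metric by a Gaussian factor. Symmetrization controls the cylinder with constants independent of $\Sigma$. The factor is continued over the two sides of $\Sigma$ by a function whose critical points all have a semidefinite nonzero Hessian. Such a function exists whatever the topology, and every blow-up of the resulting metric there has nonpositive curvature. A concentration argument then reduces the problem to these blow-ups.

Taking $p=r=2$, $q=1$ in theorem 2, we obtain:

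\begin{cor}
Every compact connected manifold of dimension $n\geq3$ has a metric for which $B_0=Vol(M)^{-2/n}$, and for which the extremal functions of the sharp $L^2$-Nash inequality are exactly the nonzero constants. For this metric, the $L^1$-Nash inequality holds with $A=A_0(n)$ and $B=Vol(M)^{-1-2/n}$.
\end{cor}

Metrics with fixed volume and large first eigenvalue were constructed by Colbois and Dodziuk \cite{cd}, and with negative Ricci curvature in addition by Lohkamp \cite{lo}. Papasoglu and Swenson \cite{ps} used expanders to build $3$-spheres which are hard to cut into two large pieces. At the other extreme, Druet \cite{d} derived a sharp comparison for small domains from an upper bound on $S_g$. None of these results reaches the intermediate volumes.

For the Sobolev inequality with $p=2$ and an $L^2$ remainder, metrics for which both constants are optimal can be produced by conformal invariance; see \cite{hv,dh}. The Nash inequality has no such invariance. For the round sphere, the equality $B_0=Vol(S^n)^{-2/n}$ is stated in \cite{cla}, but the argument there gives this second constant with a first constant not shown to be $A_0(n)$. Our construction does not decide that case.

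We use one recent result, the Cartan--Hadamard isoperimetric inequality:
\begin{itemize}
\item[(CH)] \emph{In a complete simply connected manifold of nonpositive sectional curvature, every bounded set has perimeter at least that of the Euclidean ball of the same volume.}
\end{itemize}
It is due to Kleiner \cite{k} for $n=3$ and to Croke \cite{c} for $n=4$. For $n\geq5$ it was proved in 2026 preprints: by Chen, Ghomi and Wang \cite{cgw} for $n\leq9$, and in \cite{oai} for all $n$; see also \cite{adnr}. It enters only in step 4.

\section{Proof of theorem 1}
Here $n\geq3$, and a \emph{set} is a relatively compact set of finite perimeter, identified with its points of density one. Standard facts on perimeter may be found in \cite{ma}. The letters $c$ and $C$ denote positive constants which may change from line to line. We let $\xi$ be the Euclidean metric, $\mathcal B$ the unit ball of $\R^n$, and
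$$\gamma=1-\frac1n,\qquad c_n=n|\mathcal B|^{1/n},\qquad I_\kappa(v)=\big(c_n^2v^{2\gamma}+\kappa^2v^2\big)^{1/2}.$$
Thus $I_0$ is the Euclidean profile, and $I_\kappa(v)/v$ is decreasing. Replacing $g$ by $\lambda^2g$ turns the inequality $P(E)\geq I_\kappa(|E|)$ into the same one with $\kappa/\lambda$.

Let $H_n(v)$ be the perimeter of the ball of volume $v$ in $\HH^n$. The function $(H_n^2-I_0^2)/v^2$ is positive and has finite positive limits at $0$ and $\infty$. Hence, also for $n=2$,
\begin{equation}\label{hyp}
I_{1/C}\leq H_n\leq I_C .
\end{equation}

We call $E$ \emph{$\kappa$-bad} if $P(E)<I_\kappa(|E|)$. We call it \emph{reduced} if, in addition, it minimizes $P(F)/I_\kappa(|F|)$ among its subsets $F$ of positive volume.

\begin{step}
Every $\kappa$-bad set contains a reduced one. Let $E$ be reduced, with $\kappa|E|^{1/n}\leq c_n$. For a Lipschitz function $d$, put
$$\mu(t)=\frac{|E\cap\{d<t\}|}{|E|},\qquad a(t)=\mathcal H^{n-1}(E\cap\{d=t\}),\qquad\gamma'=\frac{1+\gamma}2 .$$
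Then, with constants depending only on $n$,
\begin{equation}\label{cut}
a\geq c\,P(E)\min(\mu,1-\mu)^{\gamma'}\ \hbox{ a.e.},\qquad \operatorname{diam}E\leq C\,\frac{|E|}{P(E)} .
\end{equation}
\end{step}

In a fixed compact region, $P(F)\geq(1-o(1))I_0(|F|)$ as $|F|\to0$; see \cite{bm}. The infimum of $P(F)/I_\kappa(|F|)$ over the subsets of a bad set is less than $1$. So the volumes of a minimizing sequence stay away from $0$, and compactness in $BV$ gives a minimizer.

On $(0,|E|]$ we have $vI_\kappa'/I_\kappa\leq\gamma'$. Therefore $P(F)\geq P(E)(|F|/|E|)^{\gamma'}$ for all $F\subset E$. Apply this to $E\cap\{d<t\}$ and $E\cap\{d>t\}$. For almost every $t$, their perimeters add up to at most $P(E)+2a(t)$. Since
$$\mu^{\gamma'}+(1-\mu)^{\gamma'}-1\geq c\min(\mu,1-\mu)^{\gamma'},$$
the first inequality follows. If $d$ is the distance to a point of $E$, then $a=|E|\mu'$ and $\mu(t)>0$ for $t>0$. As $\gamma'<1$, integration gives the second inequality.

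\medskip
The next step is a uniform version of the local inequality of Druet \cite{d}, in the easy case where the diameter is controlled by the volume.

\begin{step}
Let $g_j\to g$ smoothly near a point $x$ with $S_g(x)<0$. Let $x_j\to x$, $\rho_j\to0$, and let $E_j\subset B_{x_j}(C\rho_j)$ have $g_j$-volume $|\mathcal B|\rho_j^n$. Then, for the metric $g_j$ and $j$ large,
$$P(E_j)\geq c_n|E_j|^\gamma(1+c\rho_j^2).$$
\end{step}

Let $Q_j=P(E_j)/(c_n|E_j|^\gamma)$. Clearly $\liminf Q_j\geq1$, so we need only consider subsequences with $Q_j\to1$. Let $F_j\subset\R^n$ be $E_j$ read in normal coordinates at $x_j$ and dilated by $1/\rho_j$. A subsequence converges in $L^1$, with convergence of the perimeters, to an isoperimetric set, that is, to a unit ball. After moving $x_j$ by $O(\rho_j)$, we may assume that this ball is $\mathcal B$.

By Cartan's expansion, the dilated area and volume elements are
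$$1+\rho_j^2\big(\alpha(y,\nu)+o(1)\big)\qquad\hbox{and}\qquad1+\rho_j^2\big(\alpha_0(y)+o(1)\big)$$
times the Euclidean ones. Here $\nu$ is the unit normal, and the continuous functions $\alpha$, $\alpha_0$ depend only on the curvature of $g$ at $x$. By Reshetnyak's continuity theorem, $\int_{\partial^*F_j}\alpha\to\int_{\partial\mathcal B}\alpha$. Also $\int_{F_j}\alpha_0\to\int_{\mathcal B}\alpha_0$.

The Euclidean isoperimetric inequality for $F_j$ now gives $Q_j\geq1+(k+o(1))\rho_j^2$, where $k$ is the coefficient obtained for geodesic balls. Its value is $k=-S_g(x)/(2n(n+2))>0$. This proves step 2.

\medskip
We say that a possibly incomplete Riemannian manifold is \emph{strict} if its scalar curvature is negative and
$$\liminf_{k\to\infty}P(F_k)>c_n|F|^\gamma$$
whenever sets $F_k$ converge in $L^1$ to a measurable $F$ with $0<|F|<\infty$. The limit $F$ need not be relatively compact.

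\begin{step}
Let $(U_j,g_j)$ be connected Riemannian $n$-manifolds, $\Omega_j\subset U_j$ be open, $\ell_j>0$ be smooth functions and $\kappa_j\geq0$. Put $\hat g_j=\ell_j^{-2}g_j$. Assume that:
\begin{itemize}
\item[(i)] $\sup_{\Omega_j}\kappa_j\ell_j\to0$;
\item[(ii)] $\int_E\ell_j^{-1}dv_{g_j}\leq CP(E)$ for all sets $E\Subset\Omega_j$;
\item[(iii)] for any $x_j\in\Omega_j$, every subsequence of $(U_j,\hat g_j,\ell_j/\ell_j(x_j),x_j)$ subconverges, in the pointed smooth sense, to some $(U,\hat g,\ell,x)$ with $\hat g$ complete and $(U,\ell^2\hat g)$ strict.
\end{itemize}
Then, for $j$ large, $P(E)\geq I_{\kappa_j}(|E|)$ for all sets $E\Subset\Omega_j$.
\end{step}

Suppose not. Along a subsequence there are reduced $\kappa_j$-bad sets $E_j\Subset\Omega_j$. By (i) and (ii), $\kappa_j|E_j|=o(P(E_j))$. Since $E_j$ is bad, it follows that
\begin{equation}\label{up}
P(E_j)\leq(c_n+o(1))|E_j|^\gamma,\qquad\kappa_j|E_j|^{1/n}\to0 .
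\end{equation}
In particular (\ref{cut}) applies.

Let $\hat B_x(t)$ denote the balls of $\hat g_j$. By (iii), for $j$ large, the balls $\hat B_x(5)$ with $x\in\Omega_j$ have uniformly bounded geometry, and $\ell_j/\ell_j(x)$ is bounded above and below on them. The Sobolev inequality then gives
$$|E_j\cap\hat B_x(1)|^\gamma\leq C\Big(P(E_j;\hat B_x(2))+\int_{E_j\cap\hat B_x(2)}\ell_j^{-1}dv_{g_j}\Big).$$
We sum over a maximal $1$-separated subset of $\Omega_j$, for which the balls $\hat B_x(2)$ have bounded overlap. Write $v_i$ for the volumes on the left. By (ii), $\sum v_i^\gamma\leq CP(E_j)$. On the other hand,
$$|E_j|^\gamma\leq\sum v_i^\gamma,\qquad|E_j|\leq(\max v_i)^{1/n}\sum v_i^\gamma .$$
Together with (\ref{up}), this provides points $x_j\in\Omega_j$ such that
\begin{equation}\label{conc}
P(E_j)\geq c|E_j|^\gamma,\qquad|E_j\cap\hat B_{x_j}(1)|\geq c|E_j| .
\end{equation}
We rescale $g_j$, $\ell_j$ and $\kappa_j$ so that $\ell_j(x_j)=1$. Then $\kappa_j\to0$ and $|E_j|\leq C$. We may assume that the convergence in (iii) holds and that $|E_j|\to v$.

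If $v=0$, then $\operatorname{diam}E_j\leq C|E_j|^{1/n}$ by (\ref{cut}) and (\ref{conc}). Since $\kappa_j\to0$, step 2 shows that $E_j$ is not bad. This is a contradiction.

If $v>0$, we use (\ref{cut}) with $d$ the $\hat g_j$-distance to $x_j$. By the coarea formula and (ii),
$$\int_0^\infty a\,dt\leq\int_{E_j}\ell_j^{-1}dv_{g_j}\leq C .$$
Moreover $\mu(1)\geq c$ by (\ref{conc}). Hence $(t-1)(1-\mu(t))^{\gamma'}\leq C$ for $t>1$, uniformly in $j$, so no volume escapes to infinity. Thus $E_j$ subconverges in $L^1_{loc}$ to some $F\subset U$ with $|F|=v$.

For each $k$ we can cut $E_j$ at a level $t\in[k,2k]$ where $a(t)\leq C/k$. Taking $j=j(k)$ large enough and transferring $E_j\cap\{d<t\}$ to $U$, we obtain sets $F_k\to F$ in $L^1$. By (\ref{up}), $\limsup P(F_k)\leq c_nv^\gamma$. This contradicts the strictness of the limit, and step 3 is proved.

\medskip
We shall use symmetrization in warped products, as in Ros \cite{r}. Consider $\R\times\Sigma$ with the metric $e^{2\phi(s)}(ds^2+h)$. Suppose that subsets of $(\Sigma,h)$ of volume $m$ have perimeter at least $J(m)$, with $J$ continuous.

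Call $E$ \emph{regular} if it is smooth and $s$ is a Morse function on $\partial E$. Any set is a limit of regular ones in $L^1$ and in perimeter. If $E$ is regular, the $h$-volume $m(s)$ of its slices is absolutely continuous. The coarea formula and Minkowski's inequality on each slice give
\begin{equation}\label{sl}
|E|=\int e^{n\phi}m\,ds,\qquad P(E)\geq\mathcal P_J(m):=\int e^{(n-1)\phi}\sqrt{J(m)^2+m'^2}\,ds .
\end{equation}
Conversely, let $\Sigma$ be a simply connected space form and $J$ its profile. For absolutely continuous, compactly supported $m$, the set whose slices are concentric balls of volume $m(s)$ has perimeter $\mathcal P_J(m)$.

\begin{step}
The following manifolds are strict:
\begin{itemize}
\item[(a)] $\R^n$ with the metric $e^{2x_1}\xi$;
\item[(b)] $\R\times\HH^{n-1}$ with the metric $e^{2bs}(ds^2+g_{\HH})$, for any $b\in\R$;
\item[(c)] $\R^n$ with the metric $e^{2\Phi}\xi$, where $\Phi$ is a convex polynomial of degree exactly $2$.
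\end{itemize}
\end{step}

\noindent{\bf a-} This is a cone over $\R^{n-1}$, so its scalar curvature is negative. Let $J$ be the profile of $\R^{n-1}$. Let $J_0$ be the profile of the unit sphere $S^{n-1}$, extended periodically with period $|S^{n-1}|$. Then $J_0<J$ on $(0,\infty)$.

Given a regular set $E$, write $m=\sum_{i\geq0}m_i$ with
$$m_i=\min\big((m-i|S^{n-1}|)_+,|S^{n-1}|\big).$$
Since $J_0$ vanishes at the multiples of $|S^{n-1}|$, we have $\mathcal P_{J_0}(m)=\sum\mathcal P_{J_0}(m_i)$. Each term is the perimeter of a set of volume $\int e^{ns}m_i\,ds$ in the cone over $S^{n-1}$, which is Euclidean space. Hence $\mathcal P_{J_0}(m)\geq c_n|E|^\gamma$. By Minkowski's inequality,
$$P(E)^2\geq c_n^2|E|^{2\gamma}+\Big(\int e^{(n-1)s}\sqrt{J(m)^2-J_0(m)^2}\,ds\Big)^2 .$$
If $F_k\to F$ in $L^1$, the slice volumes subconverge almost everywhere. Strictness follows from Fatou's lemma.

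\medskip
\noindent{\bf b-} If $b\neq0$, the metric is homothetic to $e^{2s}(ds^2+b^2g_{\HH})$, and the same proof applies. If $b=0$, we take $J=H_{n-1}$ and let $J_0$ be the profile of $\R^{n-1}$. Then $\mathcal P_{J_0}(m)$ is a Euclidean perimeter, and we conclude as before.

\medskip
\noindent{\bf c-} The sectional curvature of a plane $\pi$ is
$$-e^{-2\Phi}\big(\operatorname{tr}_\pi\nabla^2\Phi+|(\nabla\Phi)^{\perp}|^2\big),$$
where $\perp$ denotes the component orthogonal to $\pi$. It is nonpositive, and the scalar curvature is negative. It can vanish only if $\nabla\Phi\in\pi\subset\ker\nabla^2\Phi$. So it is negative on $O=\{\nabla\Phi\notin\ker\nabla^2\Phi\}$. This open set is the complement of a proper affine subspace, and each of its components has infinite volume.

Let $\psi\in C_c^\infty(O)$. For $|t|$ small, $e^{2(\Phi+t\psi)}\xi$ has nonpositive curvature. It becomes complete, and keeps this property, if we add to the exponent a smooth convex function of quadratic growth which vanishes on a large ball. By (CH), every set $F_k$ satisfies
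\begin{equation}\label{pert}
\int e^{(n-1)t\psi}d\Theta_k\geq c_n\Big(\int_{F_k}e^{nt\psi}dv\Big)^\gamma .
\end{equation}
Here $\Theta_k$ is the perimeter measure of $F_k$ and $dv$ is the volume, both for $e^{2\Phi}\xi$.

If strictness fails, the case $t=0$ shows that there are $F_k\to F$ with $P(F_k)\to c_n|F|^\gamma>0$. Let $\Theta$ be a weak limit of the $\Theta_k$. Passing to the limit in (\ref{pert}), we get
$$c_n|F|^\gamma+\int\big(e^{(n-1)t\psi}-1\big)d\Theta\geq c_n\Big(\int_Fe^{nt\psi}dv\Big)^\gamma ,$$
with equality at $t=0$. Differentiating there gives $\int\psi\,d\Theta=c_n|F|^{-1/n}\int_F\psi\,dv$. So $\Theta$ is absolutely continuous in $O$.

The perimeter measure of $F$ is singular and at most $\Theta$, hence it vanishes in $O$. Thus $F$ is, up to a null set, a union of components of $O$. This is impossible because $0<|F|<\infty$. Step 4 is proved.

\medskip
We shall check (ii) as follows. Let $g=e^{2\phi}\bar g$, let $\omega>0$ be a function, and let $Z$ be a vector field with $|Z|_{\bar g}\leq1$. If
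\begin{equation}\label{hardy}
(n-1)Z\phi+\dv_{\bar g}Z\geq c\,\omega ,
\end{equation}
then $|e^{-\phi}Z|_g\leq1$ and $\dv_g(e^{-\phi}Z)\geq c/\ell$, where $\ell=e^\phi/\omega$. The divergence theorem gives $c\int_E\ell^{-1}dv_g\leq P(E)$.

\begin{step}
There is $\eta=\eta(n)\in(0,\frac14]$ such that all sets in $\R\times\HH^{n-1}$, with the metric $e^{-2\eta s^2}(ds^2+g_{\HH})$, satisfy $P(E)\geq I_\eta(|E|)$.
\end{step}

We apply step 3 on the whole space, with $\eta=\kappa_j=1/j$ and
$$\phi=-\eta s^2,\qquad\omega=\sqrt{1+\phi'^2},\qquad\ell=e^\phi/\omega .$$
Condition (i) holds since $\ell\leq1$.

Let $Y$ be the gradient of a Busemann function of $\HH^{n-1}$, so that $|Y|=1$ and $\dv Y=n-2$. For $Z=(\phi'\partial_s+Y)/\omega$ and $j\geq4$, the left side of (\ref{hardy}) is
$$\frac{(n-1)\phi'^2+n-2}{\omega}+\frac{\phi''}{\omega^3}\geq\omega-2\eta\geq\frac\omega2 .$$
This gives (ii) with $C=2$.

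Finally, $\hat g=\omega^2(ds^2+g_{\HH})$ and $\phi''\to0$. If $\phi'$ tends to a finite $b$ at the base points, the limit is homothetic to (b) of step 4. If $|\phi'|\to\infty$ there, the limit is (a). So (iii) holds, and any large $j$ will do.

\medskip
From now on $\eta$ is fixed.

\begin{step}
There are $\kappa>0$ and $\Lambda_0$, depending only on $n$, with the following property. Let $(\Sigma,h)$ be a compact $(n-1)$-manifold of volume $\Lambda\geq\Lambda_0$, whose subsets of volume $m\leq\Lambda/2$ have perimeter at least $H_{n-1}(m)$. Let $N$ be $\R\times\Sigma$ with the metric $e^{-2\eta s^2}(ds^2+h)$. Then $P(E)\geq I_\kappa(|E|)$ for every set $E\subset N$ with $|E|<\frac23|N|$.
\end{step}

In this step all constants depend only on $n$. Write $\phi=-\eta s^2$, $w=e^{(n-1)\phi}$ and $H=H_{n-1}$. Note that $H'\geq n-2\geq1$. We may assume that $E$ is regular, and we use (\ref{sl}) with $J(m)=H(\min(m,\Lambda-m))$.

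We first treat the slices which fill more than half of $\Sigma$. Let $X$ be a bounded interval with $\int_Xe^{n\phi}\leq\frac89\int_\R e^{n\phi}$, and let $s_*$ be its endpoint nearest to $0$. Then
$$\int_Xw\leq Cw(s_*).$$
Indeed, if $0\notin X$, this is the Gaussian tail estimate. If $0\in X$, the assumption forces $|s_*|\leq C$.

Since $|E|<\frac23|N|$, this applies to every component of $\{m>t\}$ when $t\geq\frac34\Lambda$. We sum over the components and integrate over $\frac34\Lambda<t<\frac78\Lambda$. The coarea formula gives
$$\int_{\{m>\Lambda/2\}}w|m'|\geq c\Lambda\int_{\{m>7\Lambda/8\}}w .$$
Where $\Lambda/2<m\leq7\Lambda/8$, we have $J(m)\geq\Lambda/8$. So there is $c_*=c_*(n)\in(0,\frac12]$ such that
\begin{equation}\label{full}
\int_{\{m>\Lambda/2\}}w\sqrt{J(m)^2+m'^2}\geq2c_*\Lambda\int_{\{m>\Lambda/2\}}w .
\end{equation}

Define $m_0$ by $H(m_0)=c_*\Lambda$. Then $m_0\leq\Lambda/2$, and $m_0\to\infty$ as $\Lambda\to\infty$. Put $m_1=\min(m,m_0)$ and $m_2=m-m_1$. Let $E_1$ be the set in the manifold of step 5 whose slices are concentric balls of volume $m_1$.

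Where $m_0<m\leq\Lambda/2$, we have $J(m)\geq H(m_0)+m_2$. Where $m>\Lambda/2$, we use (\ref{full}) and $2c_*\Lambda\geq H(m_0)+c_*m_2$. We obtain
\begin{equation}\label{split}
P(E)\geq P(E_1)+c_*\int wm_2 .
\end{equation}
Moreover, condition (ii) in step 5 gives $\int w|\phi'|m_1\leq2P(E_1)$. Hence
\begin{equation}\label{sup}
\sup wm_1\leq\int w|m_1'|+(n-1)\int w|\phi'|m_1\leq CP(E_1)\leq CP(E).
\end{equation}

Let $\kappa=\min(\eta,c_*/2)$ and suppose that $E$ is $\kappa$-bad. Put $v=|E|$ and $\lambda=I_\kappa(v)/v$. We claim that, if $\Lambda_0$ is large enough,
\begin{equation}\label{claim}
\lambda e^\phi\leq c_*\qquad\hbox{wherever }m_2>0 .
\end{equation}
If $c_nv^{-1/n}\leq\kappa$, then $\lambda\leq2\kappa$ and the claim is clear. Otherwise $\lambda\leq2c_nv^{-1/n}$ and $P(E)\leq2c_nv^\gamma$. At a point where $m_2>0$, inequality (\ref{sup}) then gives
$$(\lambda e^\phi)^{n-1}=\lambda^{n-1}w\leq C/m_0 ,$$
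which proves (\ref{claim}).

By step 5, $P(E_1)\geq I_\kappa(|E_1|)\geq\lambda|E_1|$. With (\ref{split}) and (\ref{claim}), we get
$$P(E)\geq\lambda|E_1|+\lambda\int e^{n\phi}m_2=\lambda v=I_\kappa(v).$$
So $E$ is not bad, and step 6 follows.

\begin{step}
Let $(\Sigma,h)$, $N$ and $\kappa$ be as in step 6. Assume that $M$ is the union of two compact connected manifolds $W_\pm$ along their common boundary $\Sigma$. Then $M$ has metrics, of volume arbitrarily close to $|N|$, for which $P(E)\geq I_{\kappa/2}(|E|)$ whenever $|E|\leq|M|/2$.
\end{step}

\noindent{\bf a-} \emph{The metrics.} On $W=W_\pm$ there is a Morse function $f$, zero and regular on the boundary and positive inside, with no critical point of index $0$; see \cite[Theorem 8.1]{mi}. Near a critical point,
$$f=f(0)-|x|^2+|y|^2,\qquad x\in\R^i,\ y\in\R^{n-i},\ i\geq1 .$$
If $i<n$, we subtract $\delta\chi(|x|^2)\zeta(|y|^2/\delta)$ from $f$. Here $\chi$ is a cut-off function with small support, equal to $1$ near $0$. The function $\zeta\in C_c^\infty([0,\infty))$ satisfies $\zeta'(0)=1$ and $\zeta'<1$ on $(0,\infty)$.

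For $\delta$ small, the new function has $\nabla_xf=-2x(1+\delta\chi'\zeta)\neq0$ when $x\neq0$. When $x=0$, it has $\nabla_yf=2y(1-\zeta')$. So no critical point is created, and now \emph{the Hessian of $f$ at each critical point is negative semidefinite and nonzero}.

Choose on $W_\pm$ a metric equal to $df^2+h$ near the boundary. For $T>1$, we identify $M$ with $W_-\cup([-T,T]\times\Sigma)\cup W_+$. Let $\bar g_T$ be the metric which extends the chosen ones by $ds^2+h$. Let $\sigma=|s|$ on the cylinder and $\sigma=T+f$ on $W_\pm$. We define
$$\phi=-\eta\sigma^2,\qquad g_T=e^{2\phi}\bar g_T .$$
This metric is smooth, and its volume tends to $|N|$ as $T\to\infty$.

Below, constants may depend on $W_\pm$ and on these choices, but not on $T$. The metrics $\bar g_T$ have uniformly bounded geometry. With respect to them, on $\{\sigma\geq1\}$, the derivatives of $\sigma$ of each order are bounded. Hence $|\nabla^k\phi|\leq C_k\sigma$ there for $k\geq1$. Fix $L\geq\max(1,C_2)$ and put
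$$\omega^2=|\nabla\phi|^2+L\sigma,\qquad\ell=e^\phi/\omega$$
on $\{\sigma\geq1\}$. We extend $\ell$ to $M$ as any smooth positive function.

\medskip
\noindent{\bf b-} \emph{If $T_j\to\infty$ and $R_j\to\infty$, step 3 applies to $g_{T_j}$, $\Omega_j=\{\sigma>R_j\}$ and $\kappa_j=\kappa$.}

Condition (i) is clear. For (ii), let $Z=\nabla\phi/\omega$. Since $|\nabla^2\phi|\leq\omega^2$ and $\langle\nabla\sigma,\nabla\phi\rangle\leq0$,
$$\omega\big((n-1)Z\phi+\dv Z\big)\geq(n-2)|\nabla\phi|^2+\dv\nabla\phi .$$
Now $\dv\nabla\phi=-2\eta\sigma\dv\nabla\sigma-2\eta|\nabla\sigma|^2$. In fixed neighbourhoods of the critical points of $f$, this is at least $c\sigma$ when $\sigma$ is large. Elsewhere, $|\nabla\phi|\geq c\sigma$ and $|\dv\nabla\phi|\leq C\sigma$. So (\ref{hardy}) holds on $\{\sigma\geq R_0\}$, for some $R_0\geq1$ independent of $T$.

For (iii), let $x_j\in\Omega_j$ and $\omega_j=\omega(x_j)$. Then $\omega_j^2\geq L\sigma(x_j)\to\infty$, and $(M,\omega_j^2\bar g_{T_j},x_j)$ converges to $\R^n$. We may assume that $\sigma(x_j)/\omega_j^2\to\beta$. In the dilated metric, $|\nabla\phi(x_j)|\leq1$, the second derivatives of $\phi$ are bounded, and its higher derivatives tend to $0$. So $\phi-\phi(x_j)$ subconverges to a polynomial $\Phi$ of degree at most $2$, and
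$$\omega^2/\omega_j^2\to|\nabla\Phi|^2+L\beta .$$

If $\beta=0$, then $\Phi$ is affine and $|\nabla\Phi|=1$. If $\beta>0$, then
$$|\nabla\sigma(x_j)|\leq\frac{\omega_j}{2\eta\sigma(x_j)}\to0 .$$
So $x_j$ subconverges to a critical point $x$ of $f$, and $\nabla^2\Phi=-2\eta\beta\nabla^2f(x)$ is positive semidefinite and nonzero.

In both cases, $\hat g=(|\nabla\Phi|^2+L\beta)\xi$ is complete, and $\ell^2\hat g=e^{2\Phi}\xi$ is strict by step 4.

\medskip
\noindent{\bf c-} \emph{The metric $g_T$ has the required property for $T$ large.}

Suppose not. There are $T_j\to\infty$ and reduced $\frac\kappa2$-bad sets $E_j$ with $|E_j|\to v\leq|N|/2$. The part of $E_j$ in the cylinder is a set in $N$. Its volume tends to $v$, and its perimeter is at most $P(E_j)+2\Lambda e^{-(n-1)\eta T_j^2}$. Step 6 gives $I_\kappa(v)\leq I_{\kappa/2}(v)$. Thus $v=0$.

Fix $R\geq R_0$ and let $v_j=|E_j\cap\{\sigma<R+1\}|$. The Sobolev inequality on the fixed manifold $[-R-1,R+1]\times\Sigma$ gives $v_j^\gamma\leq C_R(P(E_j)+v_j)$. As $v_j\to0$, we get $v_j=o(P(E_j))$.

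We now multiply $e^{-\phi}Z$ by a cut-off function equal to $0$ for $\sigma\leq R$ and to $1$ for $\sigma\geq R+1$. Since $\ell\leq e^{-\eta R^2}$ on $\{\sigma\geq R\}$, the divergence theorem gives
$$|E_j|-v_j\leq Ce^{-\eta R^2}\big(P(E_j)+C_Rv_j\big).$$
Since $R$ is arbitrary, $|E_j|/P(E_j)\to0$. By (\ref{cut}), $\operatorname{diam}E_j\to0$.

By step 6, $E_j$ is not contained in the cylinder, so it meets $\{\sigma\geq T_j\}$. For fixed $R$, the distance between $\{\sigma\leq R\}$ and $\{\sigma\geq R+1\}$ is a positive constant. Hence $E_j\Subset\{\sigma>R_j\}$ for some $R_j\to\infty$. This contradicts {\bf b-}, and step 7 is proved.

\begin{step}
Theorem 1 holds.
\end{step}

It is enough to find, for a fixed $\kappa'>0$, metrics on $M$ of arbitrarily large volume which satisfy $P\geq I_{\kappa'}$ up to half volume. Indeed, when we scale them down to volume $V$, the parameter $\kappa'$ becomes arbitrarily large, and (\ref{hyp}) applies. The constant $\kappa$ of step 6 depends only on $n$, and $|N|$ is a fixed multiple of $\Lambda$. By step 7, we therefore only need hypersurfaces $(\Sigma,h)$ with $\Lambda$ arbitrarily large.

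Let first $n=3$. There are closed orientable hyperbolic surfaces whose systoles tend to infinity and whose Cheeger constants are at least some $h_0\in(0,1]$. One may take principal congruence covers of a compact surface associated with a quaternion algebra over $\mathbb Q$. Their systoles are estimated in \cite{bs}. They have $\lambda_1\geq3/16$ by \cite{se,jl}, which bounds the Cheeger constant from below by \cite{bu}.

On such a surface, let $F$ be a smooth set of at most half the area, and suppose that
$$P(F)^2<4\pi|F|+\tfrac14h_0^2|F|^2 .$$
As $P(F)\geq h_0|F|$, we get $P(F)\leq C(h_0)$. If the systole is large, each component of $\partial F$ bounds a disc, which lifts to $\HH^2$. These discs are nested or disjoint, and their total area is at most $P(F)$.

The complement of the discs is connected, misses $\partial F$ and has more than half the area. So it is disjoint from $F$. Thus $F$ lifts to $\HH^2$, and $P(F)^2\geq4\pi|F|+|F|^2$, a contradiction.

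Consequently, after multiplying lengths by $h_0/2$, these surfaces satisfy the assumption of step 6, with $\Lambda\to\infty$. Each of them is diffeomorphic to the boundary of a handlebody in a ball of $M$. This proves the theorem for $n=3$.

If $n\geq4$, we take for $\Sigma$ the boundary of a ball of $M$, with the metrics given by the theorem in dimension $n-1$. The induction is complete.

\section{Proof of theorem 2}
Inequality (\ref{main}) is scale invariant, so we rescale the volume to $1$. By (\ref{hyp}), we then have $P\geq I_\kappa$ up to half volume, where $\kappa=V^{1/n}/C$ is as large as we wish. In this section, constants depend only on $n,p,q,r$.

Since $P(E)\geq\kappa|E|$ and $P(E)\geq c_n|E|^\gamma$ up to half volume, the usual truncation at a median gives
\begin{equation}\label{poinc}
\|z-\bar z\|_p\leq\frac C\kappa\|\nabla z\|_p,\qquad\|z-\bar z\|_{p^*}\leq C\|\nabla z\|_p ,
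\end{equation}
where $\bar z$ is the mean of $z$.

Constants give equality in (\ref{main}). Replacing $u$ by a multiple of $|u|$, we may therefore assume that
$$u\geq0,\qquad\|u\|_1=1,\qquad D=\|\nabla u\|_p>0 .$$
We have to show that $G(u)^\tau<1+K^\tau D^\tau$.

\begin{step}
There is $D_0>0$ such that this holds when $D\leq D_0$ and $\kappa$ is large.
\end{step}

Write $u=1+z$, so that $\bar z=0$. Since $\tau\leq2$,
$$|1+z|^{p^*}\leq1+p^*z+C(|z|^\tau+|z|^{p^*}).$$
By H\"older's inequality, $G(u)\leq\|u\|_{p^*}$ and $\|u\|_{p^*}\geq1$. As $\tau\leq p<p^*$, (\ref{poinc}) gives
$$G(u)^\tau\leq\|u\|_{p^*}^{p^*}\leq1+C(\kappa^{-\tau}+D^{p^*-\tau})D^\tau ,$$
and the step follows.

\begin{step}
If $D\geq D_0$ and $\kappa$ is large, then $G(u)^p<1+K^pD^p$.
\end{step}

Let $u^*$ be the radially nonincreasing function on the Euclidean ball of volume $1$ which is equimeasurable with $u$. Let $B$ be the concentric ball of volume $\delta\leq2^{-n-1}$, and let $a$ be the value of $u^*$ on $\partial B$. Put
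$$D_1=\|\nabla(u-a)_+\|_p,\qquad D_2=\|\nabla\min(u,a)\|_p ,$$
so that $D_1^p+D_2^p=D^p$. We have $I_\kappa/I_0\geq1$ everywhere, and $I_\kappa/I_0\geq\kappa\delta^{1/n}/c_n$ on $[\delta,\frac12]$. The coarea proof of the P\'olya--Szeg\H{o} inequality therefore gives
$$\int_B|\nabla u^*|^p\leq D_1^p,\qquad\int_{2B\setminus B}|\nabla u^*|^p\leq C_\delta\kappa^{-p}D_2^p .$$
The function $\min(u,a)$ has mean at most $1$, and it equals $a$ on a set of volume at least $\delta$. So (\ref{poinc}) gives $a\leq1+C_\delta D_2/\kappa$.

Let $\chi$ decrease linearly in the radius from $1$ on $\partial B$ to $0$ on $\partial(2B)$. Define $\tilde u$ on $\R^n$ as $u^*$ on $B$, as $\min(u^*,a\chi)$ on $2B\setminus B$, and as $0$ elsewhere. Then
\begin{equation}\label{grad}
\|\nabla\tilde u\|_p^p\leq D_1^p+C_\delta\kappa^{-p}D_2^p+C\delta^{1-p/n}a^p .
\end{equation}

To compare $G(u)$ with $G(\tilde u)$, let $\lambda=\frac{p^*-q}{r-q}\geq1$ and $\Gamma(x,y)=x^\lambda y^{1-\lambda}$, with $\Gamma(0,0)=0$. Then $G(u)^{p^*}=\Gamma(\int u^r,\int u^q)$. The function $\Gamma$ is convex and homogeneous of degree one. Hence
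$$G(u)^{p^*}\leq G(\tilde u)^{p^*}+\int\Gamma\big((u^*)^r-\tilde u^r,\ (u^*)^q-\tilde u^q\big).$$
The integrand vanishes on $B$. Outside $2B$, it equals $(u^*)^{p^*}\leq a^{p^*}$. On $2B\setminus B$, it is at most $Ca^{p^*}$, because $x^r-y^r\leq\frac rqx^{r-q}(x^q-y^q)$ for $0\leq y\leq x$. The Euclidean inequality for $\tilde u$ now gives
\begin{equation}\label{sub}
G(u)^{p^*}\leq K^{p^*}\|\nabla\tilde u\|_p^{p^*}+(1+C\delta)a^{p^*} .
\end{equation}

Let $\varepsilon>0$ and $s=p^*/p>1$. We choose first $\delta$ small and then $\kappa$ large, independently of $u$. By (\ref{grad}), (\ref{sub}), the bound on $a$ and the triangle inequality in $\ell^s$, we get
$$G(u)^p\leq\big(1+(K^pD_1^p)^s\big)^{1/s}+\varepsilon(1+D_2^p).$$
With $\psi(t)=1+t-(1+t^s)^{1/s}$, this reads
$$G(u)^p\leq1+K^pD^p-\big[\psi(K^pD_1^p)+K^pD_2^p\big]+\varepsilon(1+D_2^p).$$
The function $\psi$ is increasing and positive for $t>0$. Since $D_1^p+D_2^p\geq D_0^p$, the bracket is at least $c(1+D_2^p)$. Taking $\varepsilon<c$ proves step 10.

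Finally, $(1+K^pD^p)^{\tau/p}\leq1+K^\tau D^\tau$. Steps 9 and 10 thus give strict inequality in (\ref{main}) for every nonconstant $u$, and theorem 2 is proved.

\begin{thebibliography}{99}

\bibitem{adnr}
{\sc M.Agnoletto, M.F.Da Silva, S.Nardulli, R.Resende}--
The generalized Cartan-Hadamard conjecture, {\em arXiv:2610.37817, 2026.}

\bibitem{bm}
{\sc P.B\'erard, D.Meyer}--
In\'egalit\'es isop\'erim\'etriques et applications, {\em Ann. Sci. \'Ecole Norm. Sup., 15, 1982, p.513-541.}

\bibitem{bu}
{\sc P.Buser}--
A note on the isoperimetric constant, {\em Ann. Sci. \'Ecole Norm. Sup., 15, 1982, p.213-230.}

\bibitem{bs}
{\sc P.Buser, P.Sarnak}--
On the period matrix of a Riemann surface of large genus, {\em Invent. Math., 117, 1994, p.27-56.}

\bibitem{cl}
{\sc E.A.Carlen, M.Loss}--
Sharp constant in Nash's inequality, {\em Internat. Math. Res. Notices, 7, 1993, p.213-215.}

\bibitem{cgw}
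{\sc S.Chen, M.Ghomi, P.Wang}--
The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds, {\em arXiv:2609.20517, 2026.}

\bibitem{cd}
{\sc B.Colbois, J.Dodziuk}--
Riemannian metrics with large $\lambda_1$, {\em Proc. Amer. Math. Soc., 122, 1994, p.905-906.}

\bibitem{cla}
{\sc A.Cotsiolis, N.Labropoulos}--
Sharp Nash inequalities on the unit sphere. The influence of symmetries, {\em arXiv:1001.2540, 2010.}

\bibitem{c}
{\sc C.B.Croke}--
A sharp four dimensional isoperimetric inequality, {\em Comment. Math. Helv., 59, 1984, p.187-192.}

\bibitem{d}
{\sc O.Druet}--
Sharp local isoperimetric inequalities involving the scalar curvature, {\em Proc. Amer. Math. Soc., 130, 2002, p.2351-2361.}

\bibitem{dh}
{\sc O.Druet, E.Hebey}--
The $AB$ program in geometric analysis: sharp Sobolev inequalities and related problems, {\em Mem. Amer. Math. Soc., 160, 2002.}

\bibitem{dhv}
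{\sc O.Druet, E.Hebey, M.Vaugon}--
Optimal Nash's inequalities on Riemannian manifolds: the influence of geometry, {\em Internat. Math. Res. Notices, 14, 1999, p.735-779.}

\bibitem{hv}
{\sc E.Hebey, M.Vaugon}--
From best constants to critical functions, {\em Math. Z., 237, 2001, p.737-767.}

\bibitem{h1}
{\sc E.Humbert}--
Best constants in the $L^2$-Nash inequality, {\em Proc. Roy. Soc. Edinburgh Sect. A, 131, 2001, p.621-646.}

\bibitem{h2}
{\sc E.Humbert}--
Extremal functions for the sharp $L^2$-Nash inequality, {\em arXiv:0706.0167.}

\bibitem{jl}
{\sc H.Jacquet, R.P.Langlands}--
Automorphic forms on $GL(2)$, {\em Lecture Notes in Math., 114, Springer, 1970.}

\bibitem{k}
{\sc B.Kleiner}--
An isoperimetric comparison theorem, {\em Invent. Math., 108, 1992, p.37-47.}

\bibitem{lo}
{\sc J.Lohkamp}--
Discontinuity of geometric expansions, {\em Comment. Math. Helv., 71, 1996, p.213-228.}

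\bibitem{ma}
{\sc F.Maggi}--
Sets of finite perimeter and geometric variational problems, {\em Cambridge University Press, 2012.}

\bibitem{mi}
{\sc J.Milnor}--
Lectures on the $h$-cobordism theorem, {\em Princeton University Press, 1965.}

\bibitem{oai}
{\sc OpenAI}--
Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity, {\em preprint, github.com/openai/math, 2026.}

\bibitem{ps}
{\sc P.Papasoglu, E.Swenson}--
A sphere hard to cut, {\em preprint, 2015.}

\bibitem{r}
{\sc A.Ros}--
The isoperimetric problem, {\em in Global theory of minimal surfaces, Clay Math. Proc., 2, 2005, p.175-209.}

\bibitem{se}
{\sc A.Selberg}--
On the estimation of Fourier coefficients of modular forms, {\em Proc. Sympos. Pure Math., 8, 1965, p.1-15.}

\end{thebibliography}
\end{document}
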